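\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorema}{Theorem A (Wolff)}
\newtheorem*{theoremb}{Theorem B (Hartmann, Massaneda, Nicolau)}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Wolff's $f^2$ Problem]
{Wolff's $f^2$ Problem in the Nevanlinna Class of the Disk and the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $f^2$ problem for ideals in the Nevanlinna class, and we find the best possible size condition for ideal membership on the unit ball of $\mathbb{C}^n$, $n\ge 1$.
\end{abstract}
\maketitle

Carleson's corona theorem [C] says that $f_1,\dots,f_m$ generate $H^\infty(\D)$ as an ideal exactly when $|F|=(\sum|f_j|^2)^{1/2}$ is bounded below. When it is not, one asks how small a function must be, compared with $|F|$, in order to lie in the ideal $\mathcal{I}(\{f_j\}_{j=1}^m)$. The basic result is due to Wolff, see [G].

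\begin{theorema}
If $H,f_1,\dots,f_m\in H^\infty(\D)$ and $|H|\le|F|$, then $H^3\in\mathcal{I}(\{f_j\}_{j=1}^m)$.
\end{theorema}

Whether $H^2$ must also belong to the ideal became known as the $f^2$ problem. Treil [T1] showed that the answer is no. He also proved [T2] that, for $|F|\le1$, the condition $|H|\le|F|^2(\log(e/|F|))^{-1-\epsilon}$ puts $H$ itself in the ideal.

\medskip
In the Nevanlinna class of the disk, constants are replaced by exponentials of positive harmonic functions. The corona theorem for this algebra is due to Mortini [M], and the following appears in [HMN, Section 5].

\begin{theoremb}
Let $H,f_1,\dots,f_m$ be in the Nevanlinna class of $\D$, and suppose that
\[
|H|\le e^{v}\,|F|^p
\]
for a positive harmonic function $v$. If $p>2$, then $H$ is in the ideal generated by the $f_j$ in the Nevanlinna class. If $p<2$, this can fail.
\end{theoremb}

The case $p=2$ is posed as an open problem in [HMN] and again in the survey [MT]. We show that here, unlike in $H^\infty(\D)$, the answer is yes. One can even allow an extra factor $\exp(c\sqrt{\log(1/|F|)})$, and this is the exact threshold. Both statements hold on the ball of $\mathbb{C}^n$, with $n+1$ in place of $2$.

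The exponent $n+1$ is the critical one in Skoda's division theorem [S]. That theorem controls volume integrals, which is not enough for membership in the Nevanlinna class. The Hardy space estimates of Andersson [A], Andersson and Carlsson [AC], and Xing [X] do control boundary values, but they lose at least a logarithm at the critical exponent.

\medskip
Let $\B$ be the unit ball of $\mathbb{C}^n$, $n\ge1$. Let $dA$ be Lebesgue measure and $\sigma$ normalized surface measure on $\partial\B$. We write
\[
s(z)=1-|z|^2,\qquad \phi_{j\bar k}=\partial_j\db_k\phi,\qquad \Delta\phi=\sum_j\phi_{j\bar j}.
\]
Let $\PP$ be the cone of plurisubharmonic functions $v\ge0$ on $\B$ with
\[
\sup_{r<1}\int_{\partial\B}v(r\zeta)\,d\sigma(\zeta)<\infty .
\]
For $n=1$, every positive harmonic function is in $\PP$, and every element of $\PP$ has a harmonic majorant.

The Nevanlinna class $N$ consists of the analytic functions $H$ on $\B$ with $\log^+|H|\in\PP$. In the same way, $N_{l^2}$ consists of the analytic $l^2$-valued rows $F=(f_1,f_2,\dots)$, finite or infinite, with $\log^+|F|\in\PP$. We denote the adjoint of $F(z)$ by $F(z)^\star$. From now on, ideals are formed in $N$.

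\begin{theorem}
Let $H\in N$ and $F\in N_{l^2}$, $F\not\equiv0$. Assume that, for some $v\in\PP$ and $c\ge0$,
\begin{equation}\label{hyp}
|H|\le e^{v}\,|F|^{n+1}\exp\Big(c\sqrt{\log^+(1/|F|)}\Big)
\end{equation}
wherever $F\ne0$. Then there exists $G\in N_{l^2}$ with $F\,G^T=H$.
\end{theorem}

In particular, $|H|\le e^v|F|$ implies $H^{n+1}\in\mathcal{I}(\{f_j\}_{j=1}^m)$. The case $n=1$, $c=0$ answers the question of [HMN]. Theorem 2 below shows that \eqref{hyp} is optimal, and Theorem 3 gives Hardy space solutions for bounded data.

\medskip
Our plan resembles the one used by Banjade and Trent [BT] for multipliers of Dirichlet space. For smooth data, one starts from the pointwise solution and corrects it inside the kernel of $F$:
\begin{equation}\label{plan}
G^T=\frac{F^\star H}{FF^\star}-u,\qquad Fu=0,\qquad \db u=\db\Big(\frac{F^\star H}{FF^\star}\Big).
\end{equation}
One then proves a Hilbert space bound that does not depend on the smoothing, and finishes by compactness. In [BT], $u$ comes from a Cauchy transform, and commutant lifting leads from the Hilbert space back to the algebra. Here $u$ comes from a weighted $L^2$ estimate, and we return to the algebra by taking logarithms.

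We use Skoda's inequality [S], a twisting factor in the manner of Ohsawa and Takegoshi [OT], and Wolff's integration by parts, which was combined with $L^2$ methods by Berndtsson [B] and Andersson [A]. The new step is to integrate by parts only where a weighted norm of $H$ is bounded. Lemma 2 lets us choose the weight so that the remaining set is small enough for a direct estimate.

\begin{lemma}[Skoda]
Let $F$ be a finite analytic row without zeros, and let $\phi=\log|F|^2$. If $x_1,\dots,x_n\in\ker F(z)$ and $b=\sum_j\partial_jF(z)\,x_j$, then at $z$
\[
|b|^2e^{-\phi}\le n\sum_{j,k}\phi_{j\bar k}\langle x_j,x_k\rangle
\quad\text{and}\quad
|b|^2e^{-\phi}\le\Delta\phi\,\sum_j|x_j|^2 .
\]
\end{lemma}

\begin{proof}
Let $\Pi=I-F^\star F/|F|^2$ be the orthogonal projection onto $\ker F$, and put $q_j=(\partial_jF)\Pi/|F|$. Then $\phi_{j\bar k}=q_jq_k^\star$ and $b/|F|=\sum q_jx_j$. The second inequality follows from Cauchy--Schwarz.

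The matrix $X=\sum x_jq_j$ has rank at most $n$ and trace $b/|F|$. Hence
\[
|b|^2e^{-\phi}\le n\operatorname{tr}(XX^\star)=n\sum_{j,k}\phi_{j\bar k}\langle x_j,x_k\rangle. \qedhere
\]
\end{proof}

\begin{lemma}
Let $\phi\not\equiv-\infty$ be plurisubharmonic on $\B$ with $\phi^+\in\PP$, and let $0<\theta\le1$. Then there are functions $V\ge1$ and $Y\ge0$ such that $V$ and $\log V$ belong to $\PP$,
\[
\int_\B\frac{Y}{s}\,dA<\infty,\qquad\text{and}\qquad -\phi\le V^{1+\theta}+V\log(1+Y).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the pseudohyperbolic distance, so that
\[
1-\rho(z,a)^2=\frac{s(z)s(a)}{|1-\langle z,a\rangle|^2},
\]
and let $\B(z,y)=\{a:\rho(z,a)<y\}$. The Riesz decomposition for the invariant Laplacian ([U], [Sto, Chapter 6]) states that
\[
\phi(z)=\int_{\partial\B}\frac{s(z)^n\,d\gamma(\zeta)}{|1-\langle z,\zeta\rangle|^{2n}}-\int_\B g(\rho(z,a))\,d\mu(a).
\]
Here $\gamma$ is a finite real measure, $\mu\ge0$ is the invariant Riesz measure of $\phi$, $\int s^n\,d\mu<\infty$, and $g(x)=c_n\int_x^1(1-y^2)^{n-1}y^{1-2n}\,dy$. The part of this last integral with $y\ge\frac12$ is at most $C(1-x^2)^n$. So, with the finite measure $\nu=|\gamma|+s^n\mu$,
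\begin{equation}\label{riesz}
-\phi(z)\le C\underbrace{\int_{\overline\B}\frac{s(z)^n\,d\nu(a)}{|1-\langle z,a\rangle|^{2n}}}_{P(z)}
+C\underbrace{\int_0^{1/2}\frac{\mu(\B(z,y))}{y^{2n-1}}\,dy}_{X(z)} .
\end{equation}

\medskip
We estimate $X$ first. Put
\[
W(z)=1+\int_\B\frac{s(a)^{2n}\,d\mu(a)}{|1-\langle z,a\rangle|^{2n}},\qquad
Y(z)=\int_0^{1/2}\frac{\mu(\B(z,y))}{y^{2n}}\,dy .
\]
The identity
\begin{equation}\label{szego}
\int_{\partial\B}|1-\langle\zeta,a\rangle|^{-2n}\,d\sigma(\zeta)=s(a)^{-n}
\end{equation}
shows that $W$ has bounded spherical means. For $y\le\frac12$ we have $\int_{\B(a,y)}s^{-1}dA\le Cy^{2n}s(a)^n$, so Fubini's theorem gives $\int Ys^{-1}dA<\infty$.

On $\B(0,\frac12)$ the measure $\mu$ is comparable to $\Delta\phi$, because $\phi$ is plurisubharmonic. By Lelong's theorem, $y^{2-2n}\int_{|z|<y}\Delta\phi$ increases with $y$. Applying this after an automorphism of $\B$, we get
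\[
\mu(\B(z,y))\le Cy^{2n-2}\mu(\B(z,\tfrac12))\le Cy^{2n-2}W(z),\qquad y\le\tfrac12 .
\]
The second inequality holds since $|1-\langle z,a\rangle|\le Cs(a)$ on $\B(z,\frac12)$. As in Hedberg [H], we cut the integral defining $X$ at a point depending on $z$, namely $y_0=1/(2+2Y(z))$. This gives
\[
X\le y_0Y+CW\log\frac1{2y_0}\le1+CW\log(1+Y).
\]

\medskip
Now consider $P$. For $\zeta\in\partial\B$ and $\lambda>0$ let
\[
Q(\zeta,\lambda)=\{a\in\overline\B:|1-\langle a,\zeta\rangle|<\lambda\}.
\]
If $z=|z|\zeta$, then $2|1-\langle z,a\rangle|\ge\max(s(z),|1-\langle a,\zeta\rangle|)$. Summing over dyadic values of $\lambda$, we find
\[
P(z)\le C_0\sup_{\lambda\ge2s(z)}\lambda^{-n}\nu(Q(\zeta,\lambda)),
\]
and each set in this supremum contains $z$.

For $k\ge0$, consider the sets with $\nu(Q(\zeta,\lambda))>2^k\lambda^n$. Their radii are bounded, and $|1-\langle a,b\rangle|^{1/2}$ satisfies the triangle inequality on $\overline\B$ [R, 5.1.2]. So Vitali's lemma gives a disjoint subfamily $Q(\zeta_{ki},\lambda_{ki})$ such that the sets $Q(\zeta_{ki},25\lambda_{ki})$ cover all of them. In particular, $\sum_i\lambda_{ki}^n\le2^{-k}\|\nu\|$. Put
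\[
W_1(z)=1+\sum_{k,i}2^{k/(1+\theta)}\frac{\lambda_{ki}^{2n}}{|1+\lambda_{ki}-\langle z,\zeta_{ki}\rangle|^{2n}} .
\]
The series converges locally uniformly. By \eqref{szego}, each fraction has spherical means at most $\lambda_{ki}^n$, so $W_1$ has bounded spherical means. If $P(z)>C_02^k$, then $W_1(z)\ge26^{-2n}2^{k/(1+\theta)}$. Hence $P\le CW_1^{1+\theta}$.

Finally, take $V=C(W+W_1)$ with $C$ large. This is the squared norm of an analytic function with values in a Hilbert space, so $V$ and $\log V$ are plurisubharmonic. The lemma now follows from \eqref{riesz}.
\end{proof}

For the next two lemmas, let $0<\theta\le1$ and $0<\delta<\frac14$, and put
\[
\B_\delta=\{z:s(z)>\delta\},\qquad \Sigma_\delta=\{z:\delta<s(z)<2\delta\}.
\]
Given $F$ and $v$, we define
\begin{gather*}
\phi=\log|F|^2,\qquad \Phi=1+\log(1+|F|^2),\qquad U=\Phi-\phi\ge1,\\
\chi=\Phi-\log U,\qquad \psi=n\phi+\theta\chi+\Phi+v,\\
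\Psi=\phi+\psi-\log U=(n+1)\phi+(1+\theta)\chi+v .
\end{gather*}

By the \emph{smooth case} we mean that, near $\overline{\B_\delta}$, $F$ is a finite analytic row without zeros and $v\ge0$ is smooth and plurisubharmonic. In this case
\begin{equation}\label{chi}
\chi_{j\bar k}=\Big(1-\frac1U\Big)\Phi_{j\bar k}+\frac{\phi_{j\bar k}}{U}+\frac{\partial_jU\,\overline{\partial_kU}}{U^2},
\end{equation}
so $\chi$, $\psi$ and $\Psi$ are plurisubharmonic.

Call a vector-valued form $\alpha=\sum\alpha_j\,d\bar z_j$ \emph{admissible} if it is smooth on $\overline{\B_\delta}$, $F\alpha_j=0$ for all $j$, and $\sum\bar z_j\alpha_j=0$ on $\partial\B_\delta$. For such a form, put
\begin{gather*}
\db^\star\alpha=-e^{\psi}\sum_j\partial_j(e^{-\psi}\alpha_j),\qquad
|\overline\nabla\alpha|^2=\sum_{j,k}|\db_k\alpha_j|^2,\\
b=\sum_j(\partial_jF)\alpha_j,\qquad \beta=\frac{|b|}{U}\,e^{-\Psi/2},\\
\mathcal{E}(\alpha)^2=\int_{\B_\delta}\Big[\big(|\alpha|^2+s|\overline\nabla\alpha|^2\big)e^{-\psi}+s\beta^2\Big]dA .
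\end{gather*}

\begin{lemma}
In the smooth case, every admissible $\alpha$ satisfies
\[
\mathcal{E}(\alpha)^2\le\frac{4n}{\theta}\int_{\B_\delta}\Big(\frac{s^3}{\delta^2}\,|\Pi\db^\star\alpha|^2+|\db\alpha|^2\Big)e^{-\psi}\,dA .
\]
\end{lemma}

\begin{proof}
Apply the twisted Morrey--Kohn--H\"ormander formula [Str, Chapter 2] to each component of $\alpha$, and drop the boundary term, which is nonnegative on a ball. For every smooth $\tau\ge0$ this gives
\begin{multline}\label{mkh}
\int_{\B_\delta}\tau\big(|\db^\star\alpha|^2+|\db\alpha|^2\big)e^{-\psi}dA
\ge\int_{\B_\delta}\Big[\sum_{j,k}(\tau\psi_{j\bar k}-\tau_{j\bar k})\langle\alpha_j,\alpha_k\rangle\\
+\tau|\overline\nabla\alpha|^2+2\operatorname{Re}\Big\langle\sum_j(\partial_j\tau)\alpha_j,\db^\star\alpha\Big\rangle\Big]e^{-\psi}dA .
\end{multline}
We take $\tau=s+\delta-\delta^2/s$. With primes denoting derivatives in $s$, we have $s\le\tau\le2s$, $1\le\tau'\le2$ and $\tau''=-2\delta^2/s^3$ on $\B_\delta$. Let $y=\sum\bar z_j\alpha_j$. Then
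\[
-\sum_{j,k}\tau_{j\bar k}\langle\alpha_j,\alpha_k\rangle\ge|\alpha|^2+\frac{2\delta^2}{s^3}|y|^2 .
\]
Since $\Pi y=y$, the last term in the brackets of \eqref{mkh} is at least
\[
-4|y|\,|\Pi\db^\star\alpha|\ge-\frac{2\delta^2}{s^3}|y|^2-\frac{2s^3}{\delta^2}|\Pi\db^\star\alpha|^2 .
\]

Differentiating $F\alpha_j=0$ gives $F\db^\star\alpha=b$, so
\[
|\db^\star\alpha|^2=|\Pi\db^\star\alpha|^2+|b|^2e^{-\phi}.
\]
Also, by \eqref{chi} and Lemma 1,
\[
\sum_{j,k}\psi_{j\bar k}\langle\alpha_j,\alpha_k\rangle-|b|^2e^{-\phi}\ge\frac{\theta}{nU}|b|^2e^{-\phi}=\frac\theta n\,\beta^2e^{\psi}.
\]
Substitute these four relations in \eqref{mkh}, and use $\tau\le2$ and $\tau\le2s^3/\delta^2$.
\end{proof}

\begin{lemma}
Let $H\in N$, $F\in N_{l^2}$, $F\not\equiv0$, and $v\in\PP$. Assume that
\begin{equation}\label{cond}
\frac{|H|^2\,U^{1+\theta}}{|F|^{2n+2}}\le e^v(1+Y)\quad\text{a.e.},
\end{equation}
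where $Y\ge0$ and $J=\int_\B Ys^{-1}dA<\infty$. Then there is a constant $K$ such that, for each $\delta$, some analytic $l^2$-valued row $G_\delta$ on $\B_\delta$ satisfies
\begin{equation}\label{goal}
F\,G_\delta^T=H\quad\text{and}\quad
\frac1\delta\int_{\Sigma_\delta}\frac{|G_\delta|^2e^{-v}}{(1+|F|^2)^{n+2}}\,dA\le K .
\end{equation}
\end{lemma}

\begin{proof}
We begin with the smooth case, where \eqref{cond} is needed only on $\B_\delta$. Let $M$ bound the mean values of $1+|\phi|+v+\log^+|H|$ over $\B_\delta$ and over $\partial\B_\delta$. The constants $C$ in this part depend only on $n$, $\theta$, $J$ and $M$.

Put $t=|H|^2e^{-\Psi}$. By \eqref{cond}, $t\le1+Y$. The form $\xi=\db(F^\star H/|F|^2)$ is closed, and its coefficients lie in $\ker F$. For admissible $\alpha$,
\[
(\xi,\alpha):=\int_{\B_\delta}\sum_j\langle\xi_j,\alpha_j\rangle e^{-\psi}\,dA=\int_{\B_\delta}\frac{He^{-\Psi}\,\bar b}{U}\,dA ,
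\]
and the last integrand has modulus $\sqrt t\,\beta$. We claim that
\begin{equation}\label{claim}
|(\xi,\alpha)|\le C\,\mathcal{E}(\alpha).
\end{equation}
Fix a smooth function $0\le\kappa\le1$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Then
\[
(\xi,\alpha)=\underbrace{\int_{\B_\delta}(1-\kappa(t))\frac{He^{-\Psi}\bar b}{U}\,dA}_{(a)}
+\underbrace{\int_{\B_\delta}\kappa(t)\frac{He^{-\Psi}\bar b}{U}\,dA}_{(b)} .
\]
Where $t>2$ we have $t\le2Y$. Therefore
\[
|(a)|\le\Big(\int_{\{t>2\}}\frac ts\,dA\Big)^{1/2}\Big(\int_{\B_\delta}s\beta^2\,dA\Big)^{1/2}\le\sqrt{2J}\;\mathcal{E}(\alpha).
\]

\medskip
Let $g$ be the integrand of $(b)$, and let $R=\sum z_j\partial_j$. The integral of $\sum_j\partial_j(z_j(s-\delta)g)$ over $\B_\delta$ vanishes, so
\[
(1-\delta)\int_{\B_\delta}g\,dA=\int_{\B_\delta}(s-\delta)\,(R+n+1)g\,dA .
\]
Put $D=|\partial H-H\partial\Psi|e^{-\Psi/2}$. Direct calculation gives
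\[
|\partial(He^{-\Psi})|=De^{-\Psi/2},\qquad|\partial t|^2=tD^2,\qquad\Delta t=D^2-t\,\Delta\Psi .
\]
Next, $R\bar b$ is the conjugate of $\sum_j(\partial_jF)\overline R\alpha_j$, and $\overline R\alpha_j\in\ker F$. Since $U^{-1}e^{-\Psi/2}\le e^{-(\phi+\psi)/2}$, the second part of Lemma 1 gives
\[
\frac{|b|+|R\bar b|}{U}\,e^{-\Psi/2}\le\sqrt{\Delta\phi}\,\big(|\alpha|+|\overline\nabla\alpha|\big)e^{-\psi/2}.
\]
The function $g$ vanishes where $t>3$. Where $t\le3$, the product rule now yields
\[
|(R+n+1)g|\le C\Big(D+\frac{|\partial U|}U\Big)\beta+C\sqrt{\Delta\phi}\,\big(|\alpha|+|\overline\nabla\alpha|\big)e^{-\psi/2}.
\]

By \eqref{chi}, $|\partial U|^2/U^2\le\Delta\chi$. For $w=\log(e^\Psi+|H|^2)=\Psi+\log(1+t)$ we have
\[
\Delta w=\frac{\Delta\Psi}{1+t}+\frac{D^2}{(1+t)^2}.
\]
So $\Delta w\ge0$, and $D^2\le16\Delta w$ where $t\le3$. With $\Lambda=w+\chi+\phi$, Cauchy--Schwarz gives
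\[
|(b)|^2\le C\,\mathcal{E}(\alpha)^2\int_{\B_\delta}(s-\delta)\,\Delta\Lambda\,dA .
\]
By Green's formula, the last integral is $nA(\B_\delta)$ times the difference between the means of $\Lambda$ over $\partial\B_\delta$ and over $\B_\delta$. It is at most $C$, because $|\Lambda|\le C(1+|\phi|+v+\log^+|H|)$. This proves \eqref{claim}. By Lemma 3,
\begin{equation}\label{apriori}
|(\xi,\alpha)|^2\le C\int_{\B_\delta}\Big(\frac{s^3}{\delta^2}|\Pi\db^\star\alpha|^2+|\db\alpha|^2\Big)e^{-\psi}\,dA .
\end{equation}

\medskip
We now solve \eqref{plan}. Consider the $L^2(e^{-\psi}dA)$ spaces of functions and of $(0,1)$-forms on $\B_\delta$ with values in $\ker F$, and let $T$ be the closed operator $\db$ between them. Let $\alpha\in\operatorname{Dom}T^\star$. For any vector-valued $y$ with $y$ and $\db y$ in $L^2$,
\[
(\db y,\alpha)=(\Pi y,T^\star\alpha)-((\db\Pi)y,\alpha).
\]
Hence the components of $\alpha$ lie in the domain of the scalar adjoint $\db^\star$, and $T^\star\alpha=\Pi\db^\star\alpha$.

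Suppose also that $\db\alpha=0$. By H\"ormander's density lemma [Str, Chapter 2], $\alpha$ is a limit, in the graph norm of $\db$ and $\db^\star$, of smooth forms satisfying the boundary condition. Multiplication by the smooth matrix $\Pi$ is continuous in this norm and makes these forms admissible. So \eqref{apriori} gives
\[
|(\xi,\alpha)|^2\le C\int_{\B_\delta}\frac{s^3}{\delta^2}|T^\star\alpha|^2e^{-\psi}\,dA .
\]
A form orthogonal to the closed $\ker F$-valued forms is orthogonal to $\xi$ and lies in $\ker T^\star$. Thus this inequality holds on all of $\operatorname{Dom}T^\star$. The Hahn--Banach theorem provides $u$ with
\[
Fu=0,\qquad\db u=\xi,\qquad\int_{\B_\delta}\frac{\delta^2}{s^3}|u|^2e^{-\psi}\,dA\le C .
\]

Define $G_\delta$ by \eqref{plan}. It is analytic, and $FG_\delta^T=H$. We have $|H|^2|F|^{-2}e^{-\psi}=t/U\le1+Y$, and $s<2\delta$ on $\Sigma_\delta$. Hence
\[
\frac1\delta\int_{\Sigma_\delta}|G_\delta|^2e^{-\psi}\,dA\le C .
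\]
Since $\psi\le(n+2)\Phi+v$, we obtain \eqref{goal} in the smooth case.

\medskip
It remains to remove the smoothness assumption. For the given data, $M$ can be chosen independent of $\delta$. Indeed, $|\phi|=2\phi^+-\phi$, and the means of $\phi$ are finite and increase with the radius.

Fix $\delta$. For small $\epsilon>0$ let $F_\epsilon=(\epsilon,f_1,\dots,f_m)$, where $m$ is chosen by Dini's theorem so that $\sum_{j>m}|f_j|^2\le\epsilon^2$ on $\overline{\B_\delta}$. On this set,
\[
|F|^2\le|F_\epsilon|^2\le|F|^2+\epsilon^2 .
\]
Let $v_\epsilon\downarrow v$ be the usual regularizations. The left side of \eqref{cond} decreases as $|F|$ increases, so \eqref{cond} holds on $\B_\delta$ for $F_\epsilon$ and $v_\epsilon$. For small $\epsilon$, the number $M+2$ serves as the bound on the means. The smooth case therefore gives solutions $(g_0^\epsilon,g_1^\epsilon,\dots,g_m^\epsilon)$, with $K$ independent of $\epsilon$ and $\delta$.

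These solutions are bounded in $L^2(\Sigma_\delta)$, and hence locally uniformly in $\B_\delta$ by the maximum principle. A subsequence converges coordinatewise, and so weakly in $l^2$ at each point. Since $\epsilon g_0^\epsilon\to0$, the limit of the other coordinates is a solution $G_\delta$. Fatou's lemma gives \eqref{goal}.
\end{proof}

With these lemmas in hand, we prove Theorem 1.

\begin{proof}
Apply Lemma 2 to $\phi=\log|F|^2$ with $\theta=1$. Since $U\le2+\phi^-$,
\[
\sqrt U\le2V+\sqrt{V\log(1+Y)} .
\]
Put $c_1=2c+4$. By \eqref{hyp} and the inequality $U^2\le e^{4\sqrt U}$,
\[
\frac{|H|^2U^2}{|F|^{2n+2}}\le e^{2v+c_1\sqrt U}\le e^{v_1}(1+Y),
\qquad v_1=2v+\Big(2c_1+\frac{c_1^2}4\Big)V .
\]
As $v_1\in\PP$, Lemma 4 applies with $v_1$ in place of $v$. Let
\[
v_2=v_1+(n+2)\log(1+|F|^2)\in\PP .
\]
We have $\log^+|G_\delta|^2\le|G_\delta|^2e^{-v_2}+v_2$. So the mean of $\log^+|G_\delta|$ over $\Sigma_\delta$ has a bound independent of $\delta$. By subharmonicity, the same bound holds over every sphere $|z|=r$ with $r^2\le1-2\delta$.

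It follows that the $G_\delta$ are locally uniformly bounded as $\delta\to0$. A subsequence converges coordinatewise, and weakly in $l^2$ at each point, to an analytic row $G$. Then $FG^T=H$, and $G\in N_{l^2}$ by Fatou's lemma.
\end{proof}

The square root in \eqref{hyp} cannot be improved.

\begin{theorem}
Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(x)\ge x^{n+1}$. The following are equivalent.
\begin{enumerate}
\item[(i)] If $H,f_0,\dots,f_n\in N$, $v\in\PP$ and $|H|\le e^v\omega(|F|)$, then $H\in\mathcal{I}(\{f_j\}_{j=0}^n)$.
\item[(ii)] For some $c$ and all small $x>0$, $\omega(x)\le x^{n+1}\exp\big(c\sqrt{\log(1/x)}\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (ii) holds for $x\le x_0<1$. Then $\omega(0)=0$, which settles the case $F\equiv0$. Otherwise the hypothesis of (i) implies \eqref{hyp}, with $v$ replaced by $v+\log^+|H|+(n+1)\log(1/x_0)$, and Theorem 1 applies.

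\medskip
Now suppose that (ii) fails. Like the classical examples of Rao type (see [G], [HMN]), our example uses high powers of functions which nearly have a common zero. Choose disjoint Euclidean balls $O_k$, $k\ge1$, centered on $\partial\B$, with radii tending to $0$. Below, $C$ depends only on $n$.

Let $E(w)=w\exp\big(\sum_{i=1}^{2n+1}(1-w)^i/i\big)$. There is $C_1=C_1(n)$ such that, for $|1-w|\le12$,
\[
C_1^{-1}\le|E(w)/w|\le C_1\qquad\text{and}\qquad|E(w)-1|\le C_1|1-w|^{2n+2}.
\]

Fix $k$, and rotate so that $O_k$ has center $(1,0,\dots,0)$. There are arbitrarily large $L$ for which
\[
a_k:=\exp\big(-(n+1)L+4^k\sqrt L\big)\le\omega(e^{-L}).
\]
For a large such $L$, put
\[
d=\lceil\sqrt L\,\rceil,\qquad\lambda=(2^kd)^{-1/n},\qquad\epsilon=4C_1e^{-L/d}<\tfrac12 .
\]
Define $u=2\lambda/(1+\lambda-z_1)$ and
\begin{gather*}
w_1=1-u,\qquad w_j=1-u-\frac{uz_j}{\sqrt\lambda}\quad(2\le j\le n),\\
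w_0=\frac{(w_1+\dots+w_n)/n-\epsilon}{1-\epsilon}.
\end{gather*}
On $\B$ we have $|u|\le2$, and $|z_j|^2\le2|1-z_1|\le4\lambda/|u|$ for $j\ge2$. Thus $|1-w_j|\le8|u|^{1/2}\le12$ for $0\le j\le n$. Let
\[
e_{jk}=E(w_j)^d\quad(0\le j\le n),\qquad h_k=a_k+e_{1k}^{\,n+1}.
\]
The definition of $w_0$ gives $\max_j|w_j|\ge\epsilon/2$, so $\max_j|e_{jk}|\ge2e^{-L}$ on $\B$. Also,
\[
|e_{jk}-1|\le\exp(Cd|u|^{n+1})-1 .
\]
The spherical means of $|u|^{n+1}$ are at most $C\lambda^n$ [R, 1.4.10]. Hence those of $\log^+|e_{jk}|$ are at most $C2^{-k}$. On $\B\setminus O_k$ we have $d|u|^{n+1}=O(\lambda)$ as $L\to\infty$. So we may take $L$ large enough that $a_k\le2^{-k}$, and that $e_{jk}$ and $h_k$ are within $2^{-k-2}$ of $1$ on $\B\setminus O_k$.

The functions $w_1,\dots,w_n$ are coordinates, with inverse
\[
z_1=1-\lambda\,\frac{1+w_1}{1-w_1},\qquad z_j=\sqrt\lambda\;\frac{w_1-w_j}{1-w_1}.
\]
For a small $\eta=\eta(n)$ and large $L$, the polydisk $Z_k=\{|w_1|,\dots,|w_n|\le\eta\}$ lies in $O_k\cap\{s\ge\lambda\}$. We require this of $L$ as well.

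\medskip
Put $f_j=\prod_ke_{jk}$ and $H=\prod_kh_k$. These products converge locally uniformly and belong to $N$. On $O_k\cap\B$, the product of the factors with index different from $k$ has modulus between $\frac12$ and $2$. So on this set $|F|\ge e^{-L}$ and
\[
|H|\le2a_k+2^{n+2}|F|^{n+1}\le C\omega(|F|).
\]
Outside $\bigcup O_k$ we have $|H|\le2$ and $|F|\ge\frac12$. Thus $|H|\le C\omega(|F|)$ on all of $\B$.

Suppose that $H=\sum f_jg_j$ with $g_j\in N$. Divide by $\prod_{i\ne k}h_i$, and expand in powers of $w_1,\dots,w_n$. Modulo the ideal $(w_1^d,\dots,w_n^d)$ we get $a_k\equiv w_0^d\,\gamma$, where $\gamma$ is analytic on $Z_k$ and $|\gamma|\le4C_1^d|g_0|$. Since $w_0\ne0$ at the origin, $\gamma$ has the same coefficient of $(w_1\cdots w_n)^{d-1}$ as
\[
a_kw_0^{-d}=a_k\Big(\frac{\epsilon-1}{\epsilon}\Big)^d\Big(1-\frac{w_1+\dots+w_n}{n\epsilon}\Big)^{-d}.
\]
This coefficient has modulus at least $a_k(2\epsilon)^{-d}(n\epsilon)^{-n(d-1)}$. By Cauchy's estimate,
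\begin{align*}
\log\max_{Z_k}|g_0|&\ge\log a_k+\big((n+1)d-n\big)\frac Ld-Cd\\
&\ge4^k\sqrt L-Cd\ \ge\ \big(\tfrac12\,4^k-C\big)d .
\end{align*}
On the other hand, $\log^+|g_0|$ is majorized by the invariant Poisson integral of a finite measure. So $\log^+|g_0|\le C's^{-n}\le C'2^kd$ on $Z_k$, with $C'$ independent of $k$. This is a contradiction for large $k$. Hence (i) fails.
\end{proof}

For bounded data, Lemma 4 gives more than a solution in $N$. In particular, although Treil's example [T1] has no bounded solution, it has solutions in $H^p$ for each $p<1$.

\begin{theorem}
Let $F$ be a bounded analytic $l^2$-valued row on $\B$, and let $H$ be analytic with $|H|\le|F|^{n+1}$. For each $0<p<1$ there is a row $G$ in the $l^2$-valued Hardy space $H^p(\B)$ with $FG^T=H$.
\end{theorem}

\begin{proof}
We may assume that $F\not\equiv0$. Choose $0<\theta\le1$ with $(1+\theta)^2p\le2-p$. Lemma 2 gives $U\le3V^{1+\theta}(1+\log(1+Y))$. So \eqref{cond} holds with $e^v=CV^{(1+\theta)^2}$, and this $v$ is in $\PP$. By \eqref{goal} and H\"older's inequality,
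\[
\frac1\delta\int_{\Sigma_\delta}|G_\delta|^p\,dA
\le C\Big(\frac1\delta\int_{\Sigma_\delta}V^{(1+\theta)^2p/(2-p)}\,dA\Big)^{1-p/2}\le C,
\]
since $1\le V\in\PP$. Now let $\delta\to0$, as in the proof of Theorem 1.
\end{proof}

Theorem 1 also describes radicals: a function $H\in N$ has a power in $\mathcal{I}(\{f_j\}_{j=1}^m)$ if and only if $|H|^k\le e^v|F|$ for some $k\in\mathbb{N}$ and $v\in\PP$. We have not decided whether Theorem 3 holds for $p=1$. Also, Theorem 2 uses $n+1$ generators, and we have not determined the best condition for $m$ generators when $2\le m\le n$.

\begin{thebibliography}{HMN}

\bibitem[A]{A} M. Andersson, \emph{The $H^2$ corona problem and $\db_b$ in weakly pseudoconvex domains}, Trans. Amer. Math. Soc. \textbf{342} (1994), 241--255.

\bibitem[AC]{AC} M. Andersson and H. Carlsson, \emph{Estimates of solutions of the $H^p$ and BMOA corona problem}, Math. Ann. \textbf{316} (2000), 83--102.

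\bibitem[BT]{BT} D. P. Banjade and T. T. Trent, \emph{Wolff's problem of ideals in the multiplier algebra on Dirichlet space}, arXiv:1302.5732.

\bibitem[B]{B} B. Berndtsson, \emph{$\db_b$ and Carleson type inequalities}, in Complex Analysis II, Lecture Notes in Math. 1276, Springer, 1987, 42--54.

\bibitem[C]{C} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. \textbf{76} (1962), 547--559.

\bibitem[G]{G} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[HMN]{HMN} A. Hartmann, X. Massaneda and A. Nicolau, \emph{Finitely generated ideals in the Nevanlinna class}, Israel J. Math. \textbf{231} (2019), 139--179; arXiv:1605.08160.

\bibitem[H]{H} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem[MT]{MT} X. Massaneda and P. J. Thomas, \emph{From $H^\infty$ to $N$. Pointwise properties and algebraic structure in the Nevanlinna class}, arXiv:1911.01713.

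\bibitem[M]{M} R. Mortini, \emph{Zur Idealstruktur von Unterringen der Nevanlinna-Klasse $N$}, Travaux Math\'ematiques I, Luxembourg, 1989, 81--91.

\bibitem[OT]{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem[R]{R} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb{C}^n$}, Springer, 1980.

\bibitem[S]{S} H. Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. \textbf{5} (1972), 545--579.

\bibitem[Sto]{Sto} M. Stoll, \emph{Invariant Potential Theory in the Unit Ball of $\mathbb{C}^n$}, Cambridge Univ. Press, 1994.

\bibitem[Str]{Str} E. J. Straube, \emph{Lectures on the $L^2$-Sobolev Theory of the $\db$-Neumann Problem}, European Math. Soc., 2010.

\bibitem[T1]{T1} S. Treil, \emph{Estimates in the corona theorem and ideals of $H^\infty$: a problem of T. Wolff}, J. Anal. Math. \textbf{87} (2002), 481--495.

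\bibitem[T2]{T2} S. Treil, \emph{The problem of ideals of $H^\infty$: beyond the exponent $3/2$}, J. Funct. Anal. \textbf{253} (2007), 220--240.

\bibitem[U]{U} D. Ullrich, \emph{Radial limits of $M$-subharmonic functions}, Trans. Amer. Math. Soc. \textbf{292} (1985), 501--518.

\bibitem[X]{X} X. Xing, \emph{The $H^p$-corona theorem on bounded pseudoconvex domains with $C^2$ boundary}, arXiv:2611.30323.

\end{thebibliography}

\end{document}
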